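\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ddeg}{ddeg}
\newcommand{\T}{\mathcal{T}}

\title{The CDE Property of Minuscule Posets without Heaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
All toggle-symmetric distributions on the order ideals of a minuscule poset have the same expected down-degree. Hopkins proved this case by case, and Rush proved it uniformly through the theory of minuscule heaps. We give a one-page proof that needs neither heaps nor reduced words.

Embed any finite distributive lattice in a grid. Up to signed toggle indicators, the down-degree of a vertex is the dot product of its position with the sum of the edge vectors pointing toward it. For minuscule weights, written in the basis of simple roots, this dot product is the squared length of the weight, which is constant.
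\end{abstract}

\maketitle

\section{Introduction}

Reiner, Tenner, and Yong \cite{RTY} say that a finite poset has \textit{coincidental down-degree expectations (CDE)} if the expected number of elements covered by a random element is the same under two distributions: the uniform one, and the one that weights each element by the number of maximal chains through it. The first example, due to Chan, L\'opez Mart\'in, Pflueger, and Teixidor i Bigas \cite{CLPT}, was the lattice of order ideals of a product of two chains. Chan, Haddadan, Hopkins, and Moci \cite{CHHM} traced it to a symmetry of toggles. Hopkins \cite{Hopkins} then established the resulting stronger property, \textit{tCDE}, for each minuscule poset in turn.

Rush \cite{Rush} found a uniform proof, which is the closest predecessor of ours and, as far as we know, the simplest to date. It has three layers of prerequisites. Stembridge's theory of fully commutative elements \cite{Stembridge, Stembridge2} realizes a minuscule poset as the heap of a reduced word. A theorem of Rush and Shi \cite{RS} matches products of toggles on the heap with simple reflections. A formula of Rush and Wang \cite{RW} counts the elements of an order ideal that bear a given heap label. Two further lemmas on weighted sums of toggle indicators then reduce the problem to the length of a weight.

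This article shows that all three layers can be removed. What the argument requires of toggles holds in every finite distributive lattice, and follows from comparing one order ideal with one principal ideal. What it requires of representation theory is that root strings are unbroken and that minuscule weights lie on a sphere.

\subsection{Toggle symmetry and the tCDE property}

Let $P$ be a finite poset and $J(P)$ its lattice of order ideals. For $p \in P$ and $I \in J(P)$, set $\T_p^+(I) = 1$ if $p$ is minimal in $P \setminus I$, and set $\T_p^-(I) = 1$ if $p$ is maximal in $I$. Both indicators vanish otherwise. Put $\T_p := \T_p^+ - \T_p^-$. The \textit{down-degree} of $I$, or the number of ideals it covers, is
\[
\ddeg(I) = \sum_{p \in P} \T_p^-(I).
\]

\begin{df}
A probability distribution $\pi$ on $J(P)$ is \textit{toggle-symmetric} if $\mathbb{E}(\pi; \T_p) = 0$ for every $p \in P$. The lattice $J(P)$ is \textit{tCDE} if $\mathbb{E}(\pi; \ddeg)$ takes the same value for all such $\pi$.
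\end{df}

The uniform distribution is toggle-symmetric, because $I \mapsto I \cup \{p\}$ is a bijection from the support of $\T_p^+$ to that of $\T_p^-$. The common value is therefore the average down-degree, as in the definition of \cite{Hopkins, Rush}.

\begin{thm}[Hopkins \cite{Hopkins}; Rush \cite{Rush}, Theorem 1.5] \label{prel}
The lattice of order ideals of every minuscule poset is tCDE.
\end{thm}

\subsection{Minuscule posets}

Let $\mathfrak{g}$ be a complex simple Lie algebra, and let $\Lambda_\lambda$ be the set of weights of its irreducible representation with highest weight $\lambda$. We call $\lambda$ \textit{minuscule} if $\Lambda_\lambda$ is a single orbit of the Weyl group. Order $\Lambda_\lambda$ by declaring $\mu \leq \nu$ when $\mu - \nu$ is a nonnegative integer combination of simple roots. For minuscule $\lambda$ this is a distributive lattice (Proctor \cite{Proctor}), and the \textit{minuscule poset} $P_\lambda$ is, by definition, the poset for which $J(P_\lambda) \cong \Lambda_\lambda$. This definition is all that we use about $P_\lambda$.

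\begin{thm}[Rush \cite{Rush}, Theorem 1.7] \label{main}
Let $\mathfrak{g}$ be simply laced with roots of length $\Omega$, and let $\lambda$ be minuscule. There are real numbers $c_p$ such that
\begin{equation} \label{identity}
\ddeg = 2\frac{(\lambda, \lambda)}{\Omega^2} + \sum_{p \in P_\lambda} c_p \T_p
\end{equation}
as functions on $J(P_\lambda)$. Consequently $J(P_\lambda)$ is tCDE, and every toggle-symmetric distribution has expected down-degree $2(\lambda, \lambda)/\Omega^2$.
\end{thm}

\begin{rem}
Every minuscule poset comes from a simply laced algebra (Proposition~\ref{laced}), so Theorem~\ref{prel} follows. Rush makes the same reduction, and it is the only step that consults a classification.
\end{rem}

Two ideas in our proof are borrowed. The first is Rush's: the constant in \eqref{identity} should come from expanding $(\mu, \mu)$ over the simple roots. The identity itself is the one he obtains, as it must be, since $1$ and the $\T_p$ are linearly independent \cite[\S 2.5]{DHPP}. The second is the correspondence between grid embeddings of $J(P)$ and partitions of $P$ into chains, which goes back to Dilworth \cite{Dilworth} and Larson \cite{Larson}; see Siggers \cite[\S 2]{Siggers}. We prove the small part of it that we need. Our contribution is the resulting down-degree formula for arbitrary posets (Lemma~\ref{grid}), which replaces the heap machinery and the lemmas built on it.

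\subsection{Applications}

The known consequences of Theorem~\ref{prel} inherit the shorter proof. The distributions that weight an ideal by the number of chains of a given length through it are toggle-symmetric \cite{CHHM}, so minuscule lattices have the CDE property and its multichain refinement from \cite{RTY}. The uniform distribution on an orbit of the Fon-Der-Flaass action or of gyration is also toggle-symmetric (Striker \cite{Striker}). Thus antichain cardinality has average $2(\lambda, \lambda)/\Omega^2$ on each such orbit, as found in \cite{RW, Hopkins, Rush}.

Section 2 records the standard facts on weights and reduces to the simply laced case. Section 3 contains the whole proof of Theorem~\ref{main}.

\section{Minuscule Weights}

\subsection{Two standard facts}

Let $\lambda$ be minuscule. For all $\mu \in \Lambda_\lambda$ and all roots $\alpha$:
\begin{enumerate}
\item[(W1)] $(\mu, \mu) = (\lambda, \lambda)$.
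\item[(W2)] If $(\mu, \alpha) > 0$, then $\mu - \alpha \in \Lambda_\lambda$.
\end{enumerate}
The first holds because the Weyl group acts by isometries. The second holds in any finite-dimensional representation, since the $\alpha$-string from a weight to its reflection is unbroken (Humphreys \cite[\S 21.3]{Humphreys}). Recall also that any two elements of $\Lambda_\lambda$ differ by an integer combination of simple roots.

\subsection{The multiply laced types}

The following is well known (see \cite{Proctor}); we include the verification.

\begin{prop} \label{laced}
Every minuscule poset is isomorphic to one arising from a simply laced algebra.
\end{prop}

\begin{proof}
The only nontrivial minuscule representations in multiply laced types are the standard representation of $C_n$ and the spin representation of $B_n$ \cite[VIII, \S 7.3]{Bourbaki}. The weights of the former make a chain of $2n$ elements, as do those of the standard representation of $A_{2n-1}$.

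The weights of the latter are the vectors $(\pm\frac12, \ldots, \pm\frac12) \in \mathbb{R}^n$. Appending a coordinate $\pm\frac12$ so that the number of minus signs is even gives a bijection onto the weights of a half-spin representation of $D_{n+1}$. Let $\delta$ be the difference of two extended weights, and put $S_k := \delta_1 + \cdots + \delta_k$. The simple root coefficients of the difference are $S_1, \ldots, S_n$ in type $B_n$, and $S_1, \ldots, S_{n-1}, \frac12(S_n \pm \delta_{n+1})$ in type $D_{n+1}$. Since $|\delta_{n+1}| \leq 1$ and $S_n \equiv \delta_{n+1} \pmod 2$, one list is nonnegative exactly when the other is. The bijection is therefore an isomorphism of posets.
\end{proof}

\section{Proof of Theorem \ref{main}}

We need two lemmas, one about posets and one about weights. Give $\mathbb{R}^t$ the coordinatewise order, the dot product, and the standard basis $e_1, \ldots, e_t$.

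For a finite poset $P$, call $x \colon J(P) \to \mathbb{R}^t$ a \textit{grid embedding} if
\begin{enumerate}
\item[(i)] $I \subseteq I'$ if and only if $x(I) \leq x(I')$, and
\item[(ii)] $x(I') - x(I)$ is a standard basis vector whenever $I'$ covers $I$.
\end{enumerate}
By (ii), any two values of $x$ differ by an integer vector. Set
\[
L(I) := \sum_{I'} \bigl(x(I) - x(I')\bigr),
\]
where $I'$ runs over the neighbors of $I$ in the Hasse diagram of $J(P)$.

\begin{lem} \label{grid}
For any grid embedding $x$ of $J(P)$, there are real numbers $c_p$ such that, for all $I \in J(P)$,
\[
\ddeg(I) = x(I) \cdot L(I) + \sum_{p \in P} c_p \T_p(I).
\]
\end{lem}

\begin{proof}
Fix $p$, and let $K := \{q \in P : q < p\}$. Write $x(K \cup \{p\}) = x(K) + e_i$, and set $c_p := x_i(K)$. We claim that \emph{every} cover $I \lessdot I \cup \{p\}$ raises the $i$th coordinate from $c_p$ to $c_p + 1$.

Indeed, $I$ contains $K$ but not $p$, so (i) gives
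\[
x(K) \leq x(I), \qquad x(K) + e_i \not\leq x(I), \qquad x(K) + e_i \leq x(I \cup \{p\}).
\]
The first two relations force $c_p \leq x_i(I) < c_p + 1$, whence $x_i(I) = c_p$. The third then shows that the coordinate raised by the cover is the $i$th. This proves the claim.

Now let $I$ be any ideal. By the claim, a neighbor $I \cup \{p\}$ contributes $-c_p$ to $x(I) \cdot L(I)$, and a neighbor $I \setminus \{p\}$ contributes $c_p + 1$. Hence
\[
x(I) \cdot L(I) = \sum_{p} \bigl((c_p + 1)\T_p^-(I) - c_p \T_p^+(I)\bigr) = \ddeg(I) - \sum_p c_p \T_p(I). \qedhere
\]
\end{proof}

Let $\mathfrak{g}$ be simply laced with simple roots $\alpha_1, \ldots, \alpha_t$, and let $\lambda$ be minuscule. Rescaling the inner product does not change $2(\lambda, \lambda)/\Omega^2$, so we assume $\Omega^2 = 2$.

\begin{lem} \label{neighbors}
Let $\mu \in \Lambda_\lambda$. Each $(\mu, \alpha_i)$ is $0$ or $\pm 1$, and the neighbors of $\mu$ in the Hasse diagram of $\Lambda_\lambda$ are the vectors $\mu - (\mu, \alpha_i)\alpha_i$ with $(\mu, \alpha_i) \neq 0$.
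\end{lem}

\begin{proof}
For a root $\alpha$ we have $|\mu - \alpha|^2 = |\mu|^2 - 2(\mu, \alpha) + 2$. So (W2) and (W1) give
\[
(\mu, \alpha) > 0 \implies \mu - \alpha \in \Lambda_\lambda \implies (\mu, \alpha) = 1,
\]
and the three conditions are equivalent. Apply this to $\alpha = \pm\alpha_i$. Weights that differ by a simple root are clearly neighbors, so it remains to see that there are no other covers.

Suppose $\mu \lessdot \nu$, and write $\mu - \nu = \sum n_i \alpha_i$ with integers $n_i \geq 0$. By (W1), $2(\mu, \mu - \nu) = |\mu - \nu|^2 > 0$, so some $i$ has $n_i \geq 1$ and $(\mu, \alpha_i) > 0$. Then $\mu < \mu - \alpha_i \leq \nu$ in $\Lambda_\lambda$, and $\nu = \mu - \alpha_i$.
\end{proof}

We can now prove Theorem~\ref{main}. Identify $J(P_\lambda)$ with $\Lambda_\lambda$, and define $x$ by
\[
\mu = -\sum_{i=1}^t x_i(\mu)\, \alpha_i.
\]
Condition (i) restates the definition of the order on $\Lambda_\lambda$. Lemma~\ref{neighbors} gives condition (ii), and shows that the $i$th coordinate of $L(\mu)$ is $-(\mu, \alpha_i)$. Therefore
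\[
x(\mu) \cdot L(\mu) = -\sum_{i=1}^t x_i(\mu)\, (\mu, \alpha_i) = (\mu, \mu) = (\lambda, \lambda).
\]
Lemma~\ref{grid} now reads $\ddeg = (\lambda, \lambda) + \sum_p c_p \T_p$, which is \eqref{identity}. Under a toggle-symmetric distribution each $\T_p$ has expectation zero, and the theorem follows. \qed

\begin{rem}
For $\lambda = \frac12\alpha_1 + \alpha_2 + \frac12\alpha_3$ in type $A_3$, the poset $P_\lambda$ is a diamond $a < b, b' < d$, and $x(\varnothing) = (-\frac12, -1, -\frac12)$. Adding $a, b, b', d$ raises coordinates $2, 1, 3, 2$, respectively. Reading off the starting values gives $\ddeg = 1 - \T_a - \frac12\T_b - \frac12\T_{b'}$, in agreement with \cite[Example 1.2]{DHPP}.
\end{rem}

\end{document}
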